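\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\rate}{rate}
\DeclareMathOperator{\var}{var}
\begin{document}

\title{Splitting for Rare Event Simulation:\\ Asymptotic Optimality without a Subsolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Splitting is considered for the probability that a Markov process reaches a set $B$ before a set $A$, under a large deviation scaling. Dean and Dupuis showed that their scheme is stable when its importance function is a subsolution, and asymptotically optimal when that subsolution is maximal at the starting point. We prove that both properties can be obtained with no importance function and no knowledge of the rate function. The algorithm is unbiased, and its relative variance tends to zero at subexponential cost. The proof rests on nonasymptotic bounds for general Markov chains. For a class of lattice models the cost is shown to be optimal, up to logarithmic factors, among all methods that only simulate the process. The known complexity bound for splitting in Jackson networks with a shared buffer is also improved.
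\end{abstract}

\section{Introduction}

Many questions about stochastic systems come down to the value of a very small probability. Direct simulation is then of little use, since the number of trials needed for a given relative accuracy is inversely proportional to the answer. The usual remedies are \textit{importance sampling}, which alters the dynamics, and \textit{splitting}, which keeps the dynamics and copies those trajectories that look promising. Splitting has the attraction that it needs only a simulator. Its weak point is that the user must say which trajectories are promising.

To be specific, let $p^n(x_n)$ be the probability that a Markov process $X^n$ started at $x_n\to x$ reaches $B$ before $A$, and suppose that $p^n(x_n)=e^{-nW(x)+o(n)}$. In multi-level splitting a particle is copied when it enters a new level set of an \textit{importance function}. The scheme is \textit{stable} if the expected number of particles is subexponential in $n$. Dean and Dupuis \cite{DD} proved that stability amounts to a scaled version $\bar W$ of the importance function being a subsolution of the variational problem that defines $W$. By their main theorem, a sample $s^n$ with the best choice of weights then satisfies
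\begin{equation}\label{DDrate}
\lim_{n\to\infty}-\frac1n\log E(s^n)^2=W(x)+\bar W(x).
\end{equation}
The best rate possible for an unbiased estimator is $2W(x)$. To reach it one must find a subsolution with $\bar W(x)=W(x)$, and in particular one must solve the variational problem at $x$.

Later large deviation analyses keep a requirement of this kind. This is so for schemes with killing \cite{DD2,BD} and for long time intervals \cite{BDS}. Blanchet, Leder and Shi \cite{BLS} obtain polynomial bounds for Jackson networks, starting from an explicit subsolution. For interacting particles, Cai and Dupuis \cite{CD} treat a one dimensional model. C\'erou, Martel and Rousset \cite{CMR} treat adaptive multilevel splitting in several dimensions, with the number of particles sent to infinity first, and find that efficiency depends on the geometry of the level sets. The optimal allocation rules for weighted ensemble sampling \cite{WAS,ACS} are expressed through the solution of the problem being simulated.

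The aim of this paper is to remove the requirement. We divide the state space into cells and let the weight that has passed through each cell so far determine the splitting there. The results are as follows.

\begin{itemize}
\item The algorithm is unbiased, and with $K$ cells and effort parameter $N$ it uses on average $NK$ particles, up to a logarithmic factor. This holds for every partition.

\item On a uniform grid, and under large deviation upper bounds of the usual type, the rate in (\ref{DDrate}) is replaced by $2W(x)$. In fact $E(s^n)^2/p^n(x_n)^2\to1$ for every sufficiently large subexponential choice of $N$. A variant with no free parameter attains the rate $2W(x)$ with a polynomial expected number of particles.

\item For a class of lattice models in dimension $d$, a given relative accuracy costs $O(n^{d+1}\log n)$ transitions. Any method that only simulates the process needs order $n^{d+1}/\log^2n$ transitions on this class, even if it is given $W$.

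\item For overflow of the total population of a Jackson network with $\beta$ bottlenecks, the bound $O(n^{2\beta+1})$ of \cite{BLS} is improved to $O(n^{\beta+1})$ by a version with fixed weights. With no knowledge of the network parameters the cost is $O(n^{\beta+2}\log n)$.
\end{itemize}

Several ingredients come from earlier work. Resampling within cells is the weighted ensemble method of Huber and Kim \cite{HK}; see also Aldous and Vazirani \cite{AV}. Splitting and pruning against a running total is the idea of the PERM and flatPERM algorithms of Grassberger \cite{Gr} and Prellberg and Krawczyk \cite{PK}, and our algorithm is a variant of these. Martingale decompositions of the error are standard \cite{WAS}. Golowich et al.\ \cite{Go} showed, for sequential Monte Carlo, that the mean absolute error can be bounded in situations where the variance cannot. Proposition \ref{prop:L1} below is a bound of that type. The removal of bias in Section \ref{sec:free} follows Rhee and Glynn \cite{RG}. To our knowledge the cost bound, which depends on treating the heaviest particle first, and the optimality theorems are new.

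The paper is organized as follows. Section 2 gives the assumptions and the algorithm. Stability is proved in Section 3, and the main theorem in Section 4. Section 5 contains the polynomial upper and lower bounds, and Section 6 the application to Jackson networks.

\section{Problem Formulation}

\subsection{Setting and Large Deviation Conditions}

For each $n$ let $\{X^n_i\}$ be a time homogeneous Markov chain in $D\subset\mathbb R^d$. Let $A$ and $B$ be disjoint Borel subsets of $D$, and put
\[
\tau^n\doteq\min\{i\ge0:X^n_i\in A\cup B\},\qquad p^n(y)\doteq P_y\{\tau^n<\infty,\ X^n_{\tau^n}\in B\}.
\]
Initial conditions $x_n\notin A\cup B$ with $x_n\to x$ are fixed. If $X^n$ lives on a subset of $D$, suprema over states are restricted to that subset, and an empty supremum is zero. For $a_n\ge0$ we write
\[
\rate(a_n)\doteq\liminf_{n\to\infty}-\frac1n\log a_n .
\]

\begin{condition}\label{c1}
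$-\frac1n\log p^n(x_n)\to W(x)\in(0,\infty)$.
\end{condition}

Let $U_\delta(y)$ be the open ball of radius $\delta$ about $y$, and let $U_\delta(\infty)\doteq\{z:|z|>1/\delta\}$. For $y\in\mathbb R^d$ and $z\in\mathbb R^d\cup\{\infty\}$ define
\begin{align*}
q^n_\delta(y,z)&\doteq\sup_{y'\in U_\delta(y)}P_{y'}\{X^n_i\in U_\delta(z)\text{ for some }0\le i<\tau^n\},\\
\mathcal J_*(y,z)&\doteq\lim_{\delta\downarrow0}\rate\big(q^n_\delta(y,z)\big),\qquad
W_*(y)\doteq\lim_{\delta\downarrow0}\rate\Big(\sup_{U_\delta(y)}p^n\Big),
\end{align*}
and set $W_*(\infty)\doteq0$. The next condition says that a trip to $B$ is not made cheaper by dividing it into stages, and that escape to infinity is no cheaper than reaching $B$.

\begin{condition}\label{c2}
If $j\ge1$, $y_0=x$, $y_1,\dots,y_{j-1}\in\mathbb R^d$ and $y_j\in\mathbb R^d\cup\{\infty\}$, then
\[
\sum_{i=1}^j\mathcal J_*(y_{i-1},y_i)+W_*(y_j)\ge W(x).
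\]
\end{condition}

The last condition asks that steps be small and that a single trajectory be affordable. Let $r_n\doteq\lceil\log n\rceil$ and $\Lambda_n\doteq(D\cap[-r_n,r_n)^d)\setminus(A\cup B)$.

\begin{condition}\label{c3}
(a) For all $r<\infty$ and $\delta>0$,
\[
\rate\Big(\sup_{|y|\le r,\ y\notin A\cup B}P_y\{|X^n_1-y|>\delta,\ X^n_1\notin A\}\Big)=\infty .
\]
(b) $T_n\doteq\sup_{y\in\Lambda_n}E_y\tau^n=e^{o(n)}$.
\end{condition}

The hypotheses of \cite{DD} are justified there by sample path large deviations and a reduction to bounded time intervals. Ours can be verified in the same way. Let $X^n(\cdot)$ be the linear interpolation with $X^n(i/n)=X^n_i$. For some $L\ge0$, let $I^t_y(\phi)\doteq\int_0^tL(\phi,\dot\phi)\,ds$ if $\phi$ is absolutely continuous with $\phi(0)=y$, and $I^t_y(\phi)\doteq\infty$ otherwise.

\begin{lemma}\label{lem:verify}
Let $B$ and $D\setminus A$ be closed, and let $W(x)\in(0,\infty)$ be the infimum of $\int L(\phi,\dot\phi)\,ds$ over paths from $x$ to $B$ that avoid $A$. Suppose that each $I^t_y$ has compact level sets, and that
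\[
\rate\big(P_{y_n}\{X^n\in F\}\big)\ge\inf_FI^t_y
\]
for closed $F\subset C([0,t]:\mathbb R^d)$, along any subsequence on which $y_n\to y$. Suppose also that for each $r$ there is an integer $t$ with
\begin{equation}\label{time}
\rate\Big(\sup_{|y|\le r}P_y\{\tau^n>nt\}\Big)\ge W(x).
\end{equation}
Then Conditions \ref{c2} and \ref{c3}(a) hold. If $D$ is bounded, so does Condition \ref{c3}(b).
\end{lemma}

\begin{proof}
We use the following consequence of the upper bound and the compactness of level sets. If $y_n\to y$, the sets $F_k$ are closed and decreasing, and $\rate(P_{y_n}\{X^n\in F_k\})\le c<\infty$ for all $k$, then $\bigcap_kF_k$ contains a path with $I^t_y\le c$.

First let $F_k$ consist of the paths with $|\phi(s)-\phi(s')|\ge\delta$ for some $|s-s'|\le1/k$. The intersection is empty. Hence the event that one of the first $nt$ steps is longer than $\delta$ has infinite rate. Taking convergent subsequences of initial points gives Condition \ref{c3}(a).

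Next suppose that $c\doteq\mathcal J_*(y,z)<W(x)$. A diagonal argument gives a subsequence, points $y_n\to y$ and radii $\delta_n\to0$ for which a visit to $U_{\delta_n}(z)$ before $\tau^n$ has rate at most $c$. Choose $t$ from (\ref{time}) with $r=|y|+1$, and fix $k$. The rate is still at most $c$ if we also require that $\tau^n\le nt$ and that the first $nt$ steps have length at most $1/k$. For large $n$ this event implies $X^n\in F_k$, where $F_k$ is now the closed set of paths that lie in the closure of $U_{1/k}(z)$ at some time $s\le t$ and stay within $1/k$ of $D\setminus A$ on $[0,s]$. If $z=\infty$ the intersection of these sets is empty, a contradiction. Thus $z\in\mathbb R^d$, and some path from $y$ to $z$ avoids $A$ and costs at most $c$. The same argument, with $B$ as the target, shows that if $W_*(y)<W(x)$ then some path from $y$ to $B$ avoids $A$ and costs at most $W_*(y)$.

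If Condition \ref{c2} failed, every term on its left side would be less than $W(x)$. Joining the corresponding paths would contradict the definition of $W(x)$. Finally, if $D$ is bounded then $\sup_yP_y\{\tau^n>nt\}\le1/2$ for some $t$ and all large $n$, so that $T_n\le2nt$.
\end{proof}

\begin{remark}
\emph{The lemma needs neither continuity of $W$ nor nondegeneracy of the noise. Some assumption beyond Condition \ref{c1} is unavoidable. If the chain moves in one step to $B$ with probability $e^{-n}$, and otherwise to $A$, then subexponentially many simulations will almost never see $B$.}
\end{remark}

\subsection{The Splitting Algorithm}

The algorithm and its basic estimates make no use of the scaling, so we drop $n$. Consider a chain with kernel $P$ on a measurable space that is the disjoint union of $\Lambda$, $A$ and $B$. Let $\tau$ be the exit time from $\Lambda$, and assume only that
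\[
T\doteq\sup_{y\in\Lambda}E_y\tau<\infty .
\]
Put $h(y)\doteq P_y\{X_\tau\in B\}$, fix $x\in\Lambda$, and let $p\doteq h(x)$. The inputs are a measurable partition of $\Lambda$ into cells $C_1,\dots,C_K$ and an integer $N\ge1$. A particle is a pair $(y,w)$ consisting of a position and a weight.

\medskip\noindent Self-Tuning Algorithm (STA)
{\tt
\begin{tabbing}
\quad\=\quad\=\quad\=\quad\=\kill
\>Initialization:\\
\>\>pool $=\{(x,1)\}$, $S_1=\dots=S_K=0$, $s=0$\\
\>Main loop:\\
\>\>while the pool is not empty\\
\>\>\>remove a particle $(y,w)$ of largest weight\\
\>\>\>find $b$ with $y\in C_b$, set $S_b=S_b+w$ and $\theta=S_b/N$\\
\>\>\>draw $M\in\{\lfloor w/\theta\rfloor,\lceil w/\theta\rceil\}$ with mean $w/\theta$\\
\>\>\>repeat $M$ times, independently\\
\>\>\>\>draw $y'$ from $P(y,\cdot)$\\
\>\>\>\>if $y'\in B$ set $s=s+\theta$\\
\>\>\>\>if $y'\in\Lambda$ add $(y',\theta)$ to the pool\\
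\>Output:\\
\>\>$s_N=s$
\end{tabbing}}

Ties are broken by order of creation. The first particle to be treated in a cell has $N$ offspring, while a particle that is light compared with its predecessors in the cell is usually killed. Each draw from $P$ is called a \textit{move}. It creates one particle, which is \textit{absorbed} if it lands in $A\cup B$.

In the setting of Section 2.1, the \textit{grid version} of STA is obtained by cutting $\Lambda=\Lambda_n$ into cubes of side $1/r_n$, so that $K\le(2r_n^2)^d$. A move runs $X^n$ until the first time $i\ge1$ at which it is in $\Lambda_n\cup A\cup B$. Then $h=p^n$ and $T\le T_n$, and a move takes on average at most $T_n$ steps of $X^n$.

We return to the general setting. Let $y_k,w_k,\theta_k$ be the values used in the $k$th pass through the loop, with $w_k=\theta_k=0$ after termination. They are measurable with respect to the history $\mathcal F_{k-1}$ of the earlier passes. From now on $S_b\doteq\sum_kw_k1_{C_b}(y_k)$ denotes the final value of the counter. For bounded measurable $f$ let
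\[
Gf(y)\doteq E_y\sum_{i<\tau}f(X_i),
\]
which vanishes on $A\cup B$ and satisfies $Gf-PGf=f$ on $\Lambda$. Expressions such as $Ph^2$ mean $P(h^2)$.

\begin{lemma}\label{lem:mart}
Let $F$ be bounded and measurable, with values in a Euclidean space, and let
\[
\mathcal M_k\doteq\sum_{j\le k}w_j(F-PF)(y_j)+\sum wF(y),
\]
where the last sum is over the particles that are in the pool or have been absorbed after pass $k$. Then $\mathcal M$ is a martingale, $\mathcal M_0=F(x)$, and
\[
E\big[|\mathcal M_k-\mathcal M_{k-1}|^2\,\big|\,\mathcal F_{k-1}\big]\le w_k\theta_kP|F|^2(y_k).
\]
\end{lemma}

\begin{proof}
After $k$ passes there are at most $1+kN$ particles, each of weight at most $2^k$, so $\mathcal M_k$ is bounded. If $y'_1,\dots,y'_M$ are the positions drawn in pass $k$, then
\[
\mathcal M_k-\mathcal M_{k-1}=\theta_k\sum_{l=1}^MF(y'_l)-w_kPF(y_k).
\]
Given $\mathcal F_{k-1}$ we have $EM=w_k/\theta_k$, and $\var M$ is at most the fractional part of $EM$, hence at most $EM$. The increment therefore has mean zero and second moment
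\[
\theta_k^2\big[EM\,(P|F|^2-|PF|^2)(y_k)+\var M\,|PF(y_k)|^2\big]\le w_k\theta_kP|F|^2(y_k).
\]
\end{proof}

Taking $F=Gf$ with $f\ge0$ gives
\begin{equation}\label{first}
E\Big[\sum_{j>k}w_jf(y_j)\,\Big|\,\mathcal F_k\Big]\le\sum_{\text{pool after pass }k}w\,Gf(y).
\end{equation}

\section{Stability}

The number of moves made from a cell is governed by the logarithm of the ratio between the final and the first nonzero value of its counter. Treating the heaviest particle first keeps this ratio small, however small $p$ may be.

\begin{proposition}\label{prop:stable}
STA terminates with probability one, and the expected number of moves is at most $4NK\log(2NKT)$.
\end{proposition}

\begin{proof}
Let $\mathcal N_m$ be one plus the number of moves in the first $m$ passes, and let $u\doteq E\mathcal N_m<\infty$. Write $S_b(k)$ for the counter after pass $k$, and $\nu_b$ for the first $k$ with $y_k\in C_b$. Then
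\[
u=1+N\sum_bE\sum_{k\le m:\,y_k\in C_b}\frac{w_k}{S_b(k)}.
\]
The term with $k=\nu_b$ equals one. Each later term equals $1-S_b(k-1)/S_b(k)$, which is at most $\log(S_b(k)/S_b(k-1))$. Hence
\[
u\le1+N\sum_b\Big(1+E\Big[1_{\{\nu_b\le m\}}\log\frac{S_b}{w_{\nu_b}}\Big]\Big).
\]
The event $\{\nu_b=k\}$ belongs to $\mathcal F_{k-1}$. On this event $S_b(k-1)=0$, and the pool after pass $k-1$ holds at most $\mathcal N_{k-1}$ particles, none heavier than $w_k$. By (\ref{first}) with $f=1_{C_b}$,
\[
E[S_b\mid\mathcal F_{k-1}]\le w_kT\mathcal N_{k-1}\quad\text{on }\{\nu_b=k\}.
\]
Since $T\ge1$, two applications of Jensen's inequality give
\[
E\Big[1_{\{\nu_b\le m\}}\log\frac{S_b}{w_{\nu_b}}\Big]
\le\sum_{k\le m}E\big[1_{\{\nu_b=k\}}\log(T\mathcal N_{k-1})\big]\le E\log(T\mathcal N_m)\le\log(Tu).
\]
Thus $u\le1+NK(1+\log(Tu))$. Because $1+\log(Tu)\le\log(2NKT)+u/(2NK)$, we get
\[
u-1\le1+2NK\log(2NKT)\le4NK\log(2NKT).
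\]
Now let $m\to\infty$. Finitely many particles are created and each pass removes one, so the algorithm terminates.
\end{proof}

\section{Asymptotic Performance}

The following is the main result of the paper. The estimator $\hat s^n$ in part (c) is a randomized combination of runs of STA, defined in Section \ref{sec:free}.

\begin{theorem}\label{thm:main}
Assume Conditions \ref{c1}, \ref{c2} and \ref{c3}, and let $s^n_N$ be the output of the grid version of STA started at $x_n$.

(a) $Es^n_N=p^n(x_n)$ for every $N$. If $N_n=e^{o(n)}$, then the expected numbers of particles and of simulated steps are $e^{o(n)}$.

(b) For every $\varepsilon>0$,
\[
\rate\Big(\sup_{N\ge e^{n\varepsilon}}N\var s^n_N\Big)\ge2W(x).
\]
Consequently there is a sequence $N^*_n=e^{o(n)}$ such that, whenever $N_n\ge N_n^*$,
\[
\lim_{n\to\infty}\frac{E(s^n_{N_n})^2}{p^n(x_n)^2}=1 .
\]

(c) The estimator $\hat s^n$, which has no free parameter, is unbiased. It uses on average $O(n^2\log^{2d+2}n)$ particles and $e^{o(n)}$ simulated steps, and
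\[
\lim_{n\to\infty}-\frac1n\log E(\hat s^n)^2=2W(x).
\]
\end{theorem}

We first prove three nonasymptotic bounds in the general setting of Section 2.2.

\subsection{Error Bounds}

Let $G_b\doteq G1_{C_b}$, and define
\[
g_b\doteq G_b(x),\qquad v_b\doteq G(1_{C_b}Ph^2)(x),\qquad\mathcal E\doteq\Big(\sum_{b=1}^K\sqrt{g_bv_b}\Big)^2 .
\]
We also use the random variables
\[
R_m\doteq\sum_{k\le m}w_k\theta_kPh^2(y_k),\qquad H_b\doteq\sum_kw_k1_{C_b}(y_k)Ph^2(y_k).
\]
By (\ref{first}), $ES_b\le g_b$ and $EH_b\le v_b$. Since $\theta_k\le S_b/N$ when $y_k\in C_b$,
\begin{equation}\label{Rbound}
R_\infty\le\frac1N\sum_bS_bH_b .
\end{equation}

\begin{proposition}\label{prop:L1}
For every $N$, $Es_N=p$ and $E|s_N-p|\le3\sqrt{\mathcal E/N}$.
\end{proposition}

\begin{proof}
Take $F=h$ in Lemma \ref{lem:mart}. Since $h=Ph$ on $\Lambda$, the martingale starts at $p$ and ends at $s_N$. We use Lenglart's stopping argument \cite{Le}. For $t>0$, the first $k\ge0$ with $R_{k+1}>t^2$ is a stopping time. Doob's inequality for the stopped martingale gives
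\[
P\Big\{\sup_k|\mathcal M_k-p|>t\Big\}\le P\{R_\infty>t^2\}+t^{-2}E[R_\infty\wedge t^2].
\]
Integrate over $t$, using $\int_0^\infty t^{-2}(a^2\wedge t^2)\,dt=2a$. With (\ref{Rbound}) and the Cauchy--Schwarz inequality this yields
\[
E\sup_k|\mathcal M_k-p|\le3E\sqrt{R_\infty}\le\frac3{\sqrt N}\sum_bE\sqrt{S_bH_b}\le3\sqrt{\mathcal E/N}.
\]
In particular $\mathcal M$ is uniformly integrable, and so $Es_N=p$.
\end{proof}

The same martingale shows that
\begin{equation}\label{varR}
\var s_N\le ER_\infty .
\end{equation}
To use this bound we need second moments of the counters. Let $f$ be bounded and vector valued, with nonnegative components, and put $Z^f_m\doteq\sum_{k\le m}w_kf(y_k)$. For $F=Gf$ we have $0\le Z^f_m\le\mathcal M_m$ componentwise, and $Z^f_m=\mathcal M_m$ after termination. Lemma \ref{lem:mart} and Fatou's lemma give
\begin{align}
E|Z^f_m|^2&\le|Gf(x)|^2+E\sum_{k\le m}w_k\theta_kP|Gf|^2(y_k),\label{sec1}\\
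E|Z^f_\infty-Gf(x)|^2&\le E\sum_kw_k\theta_kP|Gf|^2(y_k).\label{sec2}
\end{align}
Define $\gamma_{ab}\doteq\sup_{C_a}PG_b^2$, $\eta_a\doteq\sup_{C_a}Ph^2$ and
\[
\Pi_j\doteq\max_{b_1,\dots,b_j}g_{b_1}^2\gamma_{b_1b_2}\cdots\gamma_{b_{j-1}b_j}\eta_{b_j}.
\]

\begin{proposition}\label{prop:L2}
If $N\ge2T^2$ and $\ell\ge1$, then
\begin{align}
N\var s_N&\le\mathcal E+2T^4/N,\label{v1}\\
N\var s_N&\le\sum_{j=1}^\ell K^j\Pi_j+2T^2(KT^2/N)^\ell.\label{v2}
\end{align}
\end{proposition}

\begin{proof}
First take $f=(1_{C_b})_b$, so that $Z^f_\infty=S\doteq(S_b)_b$ and $|Gf|\le T$. Since $\sum_{k\le m}w_k\theta_k\le|Z^f_m|^2/N$, (\ref{sec1}) gives
\[
E|Z^f_m|^2\le T^2+\frac{T^2}NE|Z^f_m|^2 .
\]
The expectation is finite, so it is at most $2T^2$, and hence $E|S|^2\le2T^2$.

Now apply (\ref{sec2}) to this $f$ and to $f=(1_{C_b}Ph^2)_b$, for which $|Gf|\le T$ as well. Both $E|S-g|^2$ and $E|H-v|^2$ are at most $2T^4/N$. The two martingales are bounded in $L^2$, so $ES=g$ and $EH=v$. Therefore
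\[
E\langle S,H\rangle=\langle g,v\rangle+E\langle S-g,H-v\rangle\le\mathcal E+2T^4/N,
\]
and (\ref{v1}) follows from (\ref{Rbound}) and (\ref{varR}).

For (\ref{v2}), let $m_b\doteq ES_b^2$. By (\ref{sec1}) with $f=1_{C_b}$, and by (\ref{Rbound}) and (\ref{varR}),
\[
m_b\le g_b^2+\frac1N\sum_am_a\gamma_{ab},\qquad N\var s_N\le\sum_bm_b\eta_b .
\]
Substitute the first inequality into the second $\ell$ times. The $j$th substitution produces a term that is at most $N^{1-j}K^j\Pi_j$. The remainder is at most $2T^2(KT^2/N)^\ell$, because $\sum_am_a\le2T^2$, $\gamma_{ab}\le T^2$ and $\eta_b\le1$.
\end{proof}

\subsection{Removing the Effort Parameter}\label{sec:free}

Proposition \ref{prop:L2} is useful only when $N$ exceeds a threshold that depends on the problem, whereas Proposition \ref{prop:L1} holds for all $N$. We turn the latter into a second moment bound by taking medians, and remove the resulting bias with a randomized telescoping sum as in \cite{RG}.

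Fix an integer $J\ge1$. For $0\le j<J$ let $Y_j$ be the median of three independent copies of $s_{2^j}$, and let $Y_J$ be a single copy of $s_{2^J}$. Let $Y'_j$ be a copy of $Y_j$, and let $\xi_j$ be a Bernoulli variable with mean $2^{-j}$. All of these are independent. Set
\[
\hat s\doteq Y_0+\sum_{j=1}^J2^j\xi_j(Y_j-Y'_{j-1}),
\]
where the $j$th difference is simulated only if $\xi_j=1$. In the large deviation setting, $\hat s^n$ denotes this estimator with $J=\lceil n\log n\rceil$.

\begin{proposition}\label{prop:free}
Suppose $2^J\ge2T^2$. Then $E\hat s=p$, the expected number of moves is at most $30JK\log(2^{J+1}KT)$, and
\[
E\hat s^2\le190J\mathcal E+4T^42^{-J}.
\]
\end{proposition}

\begin{proof}
The means telescope to $EY_J=p$. With $c_J\doteq\log(2^{J+1}KT)$, Proposition \ref{prop:stable} bounds the expected cost of $Y_0$ by $12Kc_J$, and that of the $j$th term by $2^{-j}\cdot12(2^j+2^{j-1})Kc_J=18Kc_J$.

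Among three numbers $a_1,a_2,a_3$, at least two are as far from $p$ as their median. The squared error of the median is therefore at most $\sum_{i<i'}|a_i-p||a_{i'}-p|$. By independence and Proposition \ref{prop:L1},
\[
E(Y_j-p)^2\le27\mathcal E2^{-j},\qquad j<J,
\]
while (\ref{v1}) gives $E(Y_J-p)^2\le2^{-J}(\mathcal E+2T^42^{-J})$. Hence
\begin{align*}
\var\hat s&\le E(Y_0-p)^2+\sum_{j=1}^J2^{j+1}\big[E(Y_j-p)^2+E(Y_{j-1}-p)^2\big]\\
&\le(27+162J)\mathcal E+4T^42^{-J}.
\end{align*}
Finally $p^2\le\mathcal E$, since the cell containing $x$ has $g_b\ge1$ and $v_b\ge Ph^2(x)\ge p^2$.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Both $K$ and $T\le T_n$ are $e^{o(n)}$, so part (a) follows from Propositions \ref{prop:stable} and \ref{prop:L1}. For the other parts we claim that, for each fixed $j$,
\begin{equation}\label{claim}
\rate(\Pi_j)\ge2W(x).
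\end{equation}
Pass to a subsequence along which the lower limit is attained. The diameters of the cells tend to zero, so we may assume that the maximizing cells $C_{b_1},\dots,C_{b_j}$ converge to points $y_1,\dots,y_j$ of $\mathbb R^d\cup\{\infty\}$. By the strong Markov property,
\[
G_b(y)\le T_nP_y\{X^n_i\in C_b\text{ for some }i<\tau^n\}.
\]
Fix $\delta>0$. For large $n$ this gives $g_{b_1}\le T_nq^n_\delta(x,y_1)$.

Suppose that $y_i$ is finite. For large $n$ we have $C_{b_i}\subset U_{\delta/2}(y_i)$ and $U_\delta(y_i)\subset[-r_n,r_n)^d$. By Condition \ref{c3}(a), a move from any point of $C_{b_i}$ ends after one step in $A\cup U_\delta(y_i)$, except with probability at most $\epsilon_n$, where $\rate(\epsilon_n)=\infty$. Thus
\begin{align*}
\gamma_{b_ib_{i+1}}&\le T_n^2\big(q^n_\delta(y_i,y_{i+1})^2+\epsilon_n\big)&&\text{if }i<j,\\
\eta_{b_j}&\le\sup_{U_\delta(y_j)}(p^n)^2+\epsilon_n&&\text{if }i=j.
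\end{align*}
Let $n\to\infty$ and then $\delta\downarrow0$, and put $y_0=x$. If all the $y_i$ are finite, then
\[
\rate(\Pi_j)\ge2\sum_{i=1}^j\mathcal J_*(y_{i-1},y_i)+2W_*(y_j).
\]
Otherwise let $y_k$ be the first point equal to $\infty$. The factors that involve a move from $C_{b_k},\dots,C_{b_j}$ are each at most $T_n^2$, and so $\rate(\Pi_j)\ge2\sum_{i\le k}\mathcal J_*(y_{i-1},y_i)$. In both cases Condition \ref{c2} gives (\ref{claim}).

For part (b), choose $\ell$ with $\ell\varepsilon\ge2W(x)$. For large $n$, (\ref{v2}) applies to every $N\ge e^{n\varepsilon}$, and its last term is at most $e^{-n\ell\varepsilon+o(n)}$. Together with (\ref{claim}) this proves the first assertion. By Condition \ref{c1}, for each $\varepsilon>0$,
\[
\sup_{N\ge e^{n\varepsilon}}\frac{\var s^n_N}{p^n(x_n)^2}\le e^{-n\varepsilon+o(n)}\to0 .
\]
The left side still tends to zero if $\varepsilon=\varepsilon_n\downarrow0$ slowly enough, and we take $N^*_n=e^{n\varepsilon_n}$.

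For part (c), note that $v_b\le g_b\eta_b$, so that $\mathcal E\le K^2\Pi_1$. With $J=\lceil n\log n\rceil$, Proposition \ref{prop:free} applies for large $n$. It bounds the expected number of moves by $O(J^2K)=O(n^2\log^{2d+2}n)$, and with (\ref{claim}) it gives $\rate(E(\hat s^n)^2)\ge2W(x)$. The matching bound follows from $E(\hat s^n)^2\ge p^n(x_n)^2$.
\end{proof}

\begin{remark}
\emph{The theorem concerns fixed $d$. The number of cells is exponential in $d$, and $N^*_n$ depends on the speed of convergence in the conditions. The estimator $\hat s^n$ avoids the choice of $N$ but, unlike $s^n_N$, it can be negative.}
\end{remark}

\subsection{Design of a Splitting Algorithm}

The quantity $\mathcal E$ has a simple meaning. Suppose the rule $\theta=S_b/N$ is replaced by prescribed weights $\theta=\vartheta_b>0$, which amounts to choosing an importance function that is constant on cells. Lemma \ref{lem:mart} and (\ref{first}) are unchanged. They show that this scheme terminates, is unbiased, and satisfies
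\begin{equation}\label{fixed}
E[\text{number of moves}]\le\sum_b\frac{g_b}{\vartheta_b},\qquad\var s\le\sum_b\vartheta_bv_b .
\end{equation}
By the Cauchy--Schwarz inequality, $\mathcal E$ is the infimum over $\vartheta$ of the product of these two bounds. Thus STA attains, in mean absolute error and up to a factor of three, the accuracy that (\ref{fixed}) guarantees for the best importance function with a budget of $N$ moves. The price is a factor $4K\log(2NKT)$ in cost.

The cells need not be cubes. If a candidate importance function is available one can use its levels, and then Conditions \ref{c2} and \ref{c3} are not needed. Assume $\tau^n<\infty$ with probability one. Let $V$ be continuous, with $V\le0$ on $B$ and $V(x)>0$. For $z\ge0$ let $\sigma_z$ be the entrance time of $X^n$ into $A\cup\{V\le z\}$, and put
\[
a_n(z)\doteq P_{x_n}\{X^n_{\sigma_z}\notin A\},\qquad b_n(z)\doteq E_{x_n}\big[p^n(X^n_{\sigma_z})^2\big].
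\]
With $z_r\doteq(1-r/n)V(x)$, observe $X^n$ at the times $0,\sigma_{z_1},\dots,\sigma_{z_n},\tau^n$, and add the index $r$ of the observation to the state. The \textit{level version} of STA uses this chain, with one cell for each $r\in\{0,\dots,n\}$.

\begin{corollary}\label{cor:level}
Assume Condition \ref{c1}. Suppose that for some continuous $\psi$ with $\psi(0)=0$, and all $z\in(0,V(x))$,
\begin{equation}\label{levels}
\rate(a_n(z))\ge\psi(V(x))-\psi(z),\qquad\rate(b_n(z))\ge W(x)+\psi(z).
\end{equation}
Then the level version of $\hat s^n$ is unbiased, uses on average $O(n^3\log^2n)$ particles, and satisfies $\rate(E(\hat s^n)^2)\ge W(x)+\psi(V(x))$.
\end{corollary}

\begin{proof}
Here $K=n+1$ and $T\le n+1$. By Proposition \ref{prop:free} it suffices to show that $\max_rg_rv_r$ has rate at least $W(x)+\psi(V(x))$. Always $g_r\le1$ and $v_r\le p^n(x_n)$. Also $g_r\le a_n(z_r)$ for $r\ge1$, and $v_r\le b_n(z_{r+1})$ for $r<n$. The function $a_n$ is nondecreasing. The function $b_n$ is nonincreasing, because $p^n(X^n_{i\wedge\tau^n})^2$ is a bounded submartingale.

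Consider a subsequence along which the maximizing $z_r$ converges to some $z$. Apply (\ref{levels}) at $z+\delta$ and at $z-\delta$, respectively, and let $\delta\downarrow0$. This gives
\[
\rate(g_r)\ge\psi(V(x))-\psi(z),\qquad\rate(v_r)\ge W(x)+\psi(z).
\]
If $z=V(x)$ the first inequality follows instead from $g_r\le1$, and if $z=0$ the second follows from $v_r\le p^n(x_n)$. Adding the two completes the proof.
\end{proof}

For linear $\psi$ and $\bar W=\psi\circ V$, the inequalities (\ref{levels}) are the estimates that Dean and Dupuis draw from their hypotheses to prove stability and (\ref{DDrate}). Under their hypotheses, therefore, the level version attains at least their rate, and it does so for every admissible $\psi$ at once. A corresponding freedom of parametrization was found in \cite{CMR} in the limit of infinitely many particles.

\section{Polynomial Complexity and a Lower Bound}

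When $h$ varies by a bounded factor over a cell and over a move, the required effort can be given explicitly.

\begin{proposition}\label{prop:reg}
Suppose that $Ph^2(y)\le\kappa h(y)h(z)$ whenever $y$ and $z$ lie in the same cell, and that $\sum_b[G(1_{C_b}h)]^2\le Qh^2$. If $N>\kappa Q$, then
\[
Es_N^2\le\frac{p^2}{1-\kappa Q/N}.
\]
\end{proposition}

\begin{proof}
Take $f=(1_{C_b}h)_b$. Since $N\theta_k$ is the sum of the $w_j$ with $j\le k$ and $y_j$ in the cell of $y_k$, the first hypothesis gives $R_m\le\kappa|Z^f_m|^2/N$. The second hypothesis and (\ref{sec1}) give $E|Z^f_m|^2\le Q(p^2+ER_m)$. Hence $p^2+ER_m\le p^2/(1-\kappa Q/N)$. Let $m\to\infty$ and use (\ref{varR}).
\end{proof}

Fix $d\ge1$ and $c\ge2^{d+1}$, and write $G(y,z)\doteq G1_{\{z\}}(y)$. Let $\mathcal C_n$ be the class of chains on a countable space with $p>0$ and the following properties: $\Lambda$ has at most $cn^d$ states, all nonzero transition probabilities are at least $1/c$, $G(y,y)\le c$ for all $y$, and $E_y[\tau\mid X_\tau\in B]\le cn$ whenever $h(y)>0$.

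A \textit{simulation method} is any randomized procedure that learns about $P$ only by drawing from $P(y,\cdot)$ at adaptively chosen states $y$, and that stops with probability one and returns an estimate $\hat p$. It need not be unbiased.

\begin{theorem}\label{thm:sharp}
(a) Let $0<\varepsilon<1$. On $\mathcal C_n$, STA with one cell per state and $N=\lceil(1+\varepsilon^{-2})c^3n\rceil$ has $\var s_N\le\varepsilon^2p^2$ and makes on average $O(\varepsilon^{-2}n^{d+1}\log(n/\varepsilon))$ moves.

(b) Let $n$ be a large power of two. Any simulation method with $P\{|\hat p-p|\le p/2\}\ge3/4$ throughout $\mathcal C_n$ makes on average at least $c'n^{d+1}/\log^2n$ draws on some member, where $c'>0$ depends only on $d$. This holds already for a family of walks on $n^{-1}\mathbb Z^d$, with killing, that all satisfy $-\frac1n\log h=W+O(\log n/n)$ on $\Lambda$ for one known function $W$.
\end{theorem}

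\begin{proof}
(a) If $P(y,z)>0$ then $h(z)\le ch(y)$, so we can take $\kappa=c$. Since $P_y\{\text{visit }z\text{ before }\tau\}h(z)\le h(y)$, we have $G(y,z)h(z)\le ch(y)$. Also
\[
\sum_zG(y,z)h(z)=E_y[\tau1_{\{X_\tau\in B\}}]\le cnh(y).
\]
Thus we can take $Q=c^2n$. Finally $T\le c^2n^d$, and Propositions \ref{prop:stable} and \ref{prop:reg} give the claim.

(b) We describe the walks before scaling by $1/n$. States are pairs $(t,u)\in\mathbb Z\times\mathbb Z^{d-1}$. The walk starts at $(1,0)$, the coordinate $t$ increases by one at each step, and $B=\{t=2n\}$. The first $n-1$ steps are divided into stages of lengths $n/2,n/4,\dots,1$. At the start of a stage each coordinate of $u$ independently picks a sign at random, and it moves by one unit in that direction at each step of the stage. A stage is longer than all later stages together. Hence different sign histories never meet, the walk is Markov, and at $t=n$ the value of $u$ is uniform on $m\doteq n^{d-1}$ points. In the last $n$ steps $u$ is constant, and we call its value the lane.

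In model $0$, each of these last steps is survived with probability $1/2$, and otherwise the walk is sent to $A$. For each lane $u$ there is an alternative model, in which the survival probability in that lane alone is $q\doteq\frac12(8m+1)^{1/n}$. With $\Lambda$ the set of reachable states with $t<2n$, all these models belong to $\mathcal C_n$ for large $n$. In model $0$ we have $h=e^{-nW}$ with $W=\min\{1,2-t/n\}\log2$. In the alternatives, $h$ is larger by a factor between $1$ and $8m+1$. Moreover $p=2^{-n}$ in model $0$ and $p=9\cdot2^{-n}$ in every alternative. The event $\{\hat p\le\frac32\cdot2^{-n}\}$ must therefore have probability at least $3/4$ in model $0$, and at most $1/4$ in the others.

We use the change of measure inequality of \cite[Lemma 1]{KCG}. Suppose that a procedure samples adaptively from finitely many distributions and stops with probability one, and that these distributions are mutually absolutely continuous under two models. Then the sum of their relative entropies, weighted by the expected numbers of draws under the first model, is at least the binary relative entropy $\mathrm{kl}(\cdot,\cdot)$ between the two probabilities of any event observed by the procedure.

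Let $D_u$ be the number of draws made in lane $u$. The inequality gives
\[
E_0[D_u]\,\mathrm{kl}(\tfrac12,q)\ge\mathrm{kl}(\tfrac34,\tfrac14)=\tfrac12\log3 .
\]
Now $\mathrm{kl}(\frac12,q)=-\frac12\log(1-(2q-1)^2)=O(\log^2n/n^2)$. Summing over the $m$ lanes completes the proof.
\end{proof}

\section{Example: Jackson Networks with a Shared Buffer}

Let $X$ be the uniformized queue length process of an open, irreducible and stable Jackson network with $d$ single server stations. Write $|y|$ for the total population. Take $A=\{0\}$ and $B=\{|y|\ge n\}$, and fix an initial state $x\ne0$. Let $\rho$ be the largest traffic intensity and $\beta$ the number of stations that attain it.

We use three known facts. The stationary law $\pi$ is a product of geometric laws, so that $\pi_k\doteq\pi\{|y|=k\}$ is of exact order $\rho^kk^{\beta-1}$. The time reversal of $X$ is again such a network, with the same $\pi$ \cite{Ke}. Finally, $p$ is bounded below by a positive constant times $\pi_n$ \cite{Bl,BLS}.

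\begin{proposition}
Use the cells $C_k=\{|y|=k\}$, $1\le k<n$. With fixed weights $\vartheta_k=\rho^k/N$, a prescribed relative variance is attained with $O(n^{\beta+1})$ moves on average. With STA, a prescribed value of $E|s_N-p|/p$ is attained with $O(n^{\beta+2}\log n)$ moves on average.
\end{proposition}

\begin{proof}
Constants $C$ depend only on the network and on $x$. The expected number of visits to $z$ in an excursion from $0$ is $\pi(z)/\pi(0)$. Such an excursion visits $x$, and each unit vector $e_i$, with positive probability. Starting from any of these states, the expected number of visits to $z$ before emptying is therefore at most $C\pi(z)$. In particular $G(x,z)\le C\pi(z)$ and $g_k\le C\pi_k$.

Drive two copies of the network by the same arrivals, potential services and routing decisions. If $X'_0\le X_0$ componentwise, the order is preserved and $|X_t|-|X'_t|$ does not increase. Indeed, the copies behave differently only at a service at a station that is empty in $X'$ and not in $X$, and then only a surplus customer moves. If $|X_0|=l\ge1$, choose $X'_0=e_i\le X_0$. Then $|X_t|\le l-1+|X'_t|$, so $X$ reaches level $l-1$ no later than $X'$ empties. This descent has expected length at most $C$. For $l<n$, the expected time it spends at levels $n$ and above is at most $C\sum_{j>n-l}\pi_j\le C\rho^{n-l}n^{\beta-1}$. Summing over $l=|y|,\dots,1$ shows that the expected time to empty from $y$ is at most $C|y|$, and that
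\[
h(y)\le C\rho^{n-|y|}n^{\beta-1},\qquad|y|\le n .
\]
One step raises $|y|$ by at most one, so
\begin{equation}\label{jack1}
Ph^2(y)\le C\rho^{-|y|}\pi_nh(y),\qquad y\in\Lambda.
\end{equation}

Next reverse each path from $\Lambda$ to $B$. With $\tilde X$ the reversed network,
\[
\sum_{y\in\Lambda}\pi(y)h(y)=\sum_{|z|=n}\pi(z)\sum_{t\ge1}P_z\{\tilde X_1,\dots,\tilde X_t\in\Lambda\}\le Cn\pi_n,
\]
by the bound on the emptying time applied to $\tilde X$. Together with (\ref{jack1}) and $G(x,\cdot)\le C\pi$, this gives
\[
\sum_k\rho^kv_k\le Cn\pi_n^2\le Cnp^2,\qquad\sum_k\rho^{-k}g_k\le Cn^\beta .
\]
The first claim follows from (\ref{fixed}) with $N$ of order $n$. The same two sums give $\mathcal E\le Cn^{\beta+1}p^2$, and the second claim follows from Propositions \ref{prop:stable} and \ref{prop:L1} with $N$ of order $n^{\beta+1}$.
\end{proof}

For the algorithm of Dean and Dupuis, the bound in \cite{BLS} is $O(n^{2\beta+1})$ function evaluations. A move of the fixed weight scheme takes $O(1)$ evaluations on average, so that scheme improves the bound for every $\beta$. The bound for STA, which does not use $\rho$, is smaller for $\beta\ge2$, even with a logarithmic allowance for keeping the pool sorted. The results of \cite{BLS} also cover overflow in a subset of the stations, which we have not treated. The comparison is between splitting methods: importance sampling tailored to Jackson networks achieves linear cost \cite{Bl}.

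\end{document}
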